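\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathrm{II}}
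\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=5pt}

\title[Almost positive curvature and unbounded fundamental groups]{Almost positive sectional curvature with fundamental groups of unbounded order in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 57S15}
\keywords{Almost positive curvature, Synge's theorem, Killing field, lens space, Cheeger deformation}

\begin{document}
\begin{abstract}
For every odd $n\ge3$ we construct an almost positively curved metric on $S^n\times S^n$ that has a Killing field without zeros. Hence, in each of the dimensions $6,10,14,\ldots$, closed orientable manifolds of almost positive curvature have fundamental groups of unbounded order, although positive curvature would force them to be simply connected. In dimension six, the least even dimension in which this can happen, the examples are the products $L\times S^3$, where $L$ is any lens space whose order is not divisible by four. This solves a problem left open by Gao and Liu. Every spherical space form group of odd order is also realized in some even dimension, and Klingenberg's injectivity radius estimate is shown to fail for almost positive curvature. The metrics are second-order perturbations of a Cheeger metric, and we determine all of their zero-curvature planes.
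\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $g$ be a metric of nonnegative sectional curvature on a closed manifold $M$, and let $\ZZ(g)\subset M$ be the set of points that carry a two-plane of curvature zero. The metric is \emph{quasipositively curved} if $\ZZ(g)\ne M$, and \emph{almost positively curved} if $\ZZ(g)$ is nowhere dense. We study how much of the even-dimensional theory of positive curvature survives under these conditions. The cyclic group of order $m$ is denoted by $C_m$.

\subsection{Background and the question of unbounded order}
Three classical theorems apply to a closed orientable manifold of even dimension and positive curvature. It is simply connected (Synge~\cite{Synge}). Every Killing field on it has a zero (Berger~\cite{Berger}). If $\sec\le1$, its injectivity radius is at least $\pi$ (Klingenberg~\cite{Klingenberg}).

Wilking~\cite{Wilking} found nonorientable almost positively curved manifolds of odd dimension, which violate the other half of Synge's theorem. Gao and Liu~\cite{GaoLiu} recently treated even dimensions. Their quotients of the Wallach spaces have fundamental group $C_3$ or $S_3$; they are quasipositively curved in dimension $6$ and almost positively curved in dimensions $12$ and $24$.

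Gao and Liu also gave reasons why Synge's theorem might still hold up to a bounded error. Under quasipositive curvature, $|\pi_1(M)|\,|\chi(M)|$ is bounded in terms of the dimension, and $|\pi_1(M)|$ is bounded in dimension four. In dimension six the order is at most eight if the universal cover is a biquotient other than $S^3\times S^3$~\cite[Section 9]{GaoLiu}. They left the quotients of $S^3\times S^3$ undecided. They also posed the general problem of finding, in a fixed dimension, examples of unbounded order that admit no positively curved metric~\cite[Section 10]{GaoLiu}. The eleven-dimensional examples of Kerr and Tapp~\cite{KerrTapp} have unbounded order, but Synge's theorem does not obstruct them.

Our methods are closest to the recent constructions of positive curvature on products of spheres. Brendle and Hung~\cite{BrendleHung} perturbed the Cheeger--M\"uter metric~\cite{Cheeger,Mueter} on $S^2\times S^2$ and controlled the curvature by minimizing transversely to its zero planes. Guo, Fang and Lu~\cite{GFL} treated $S^3\times S^3$, and further products were obtained by Li and Petersen~\cite{LiPetersen} and in~\cite{Circle}. From these papers we take the background metric, its two nondegenerate families of flat tori, and the idea of a second-order gain after transverse minimization. Redistributing curvature along a flat torus by a higher-order correction is an older idea; see Petersen and Wilhelm~\cite{PetersenWilhelm}.

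\subsection{Main results}
Let $M=S^n\times S^n\subset\R^{n+1}\times\R^{n+1}$, with the diagonal action of $\mathrm O(n+1)$ and the involution $\iota(x,y)=(x,-y)$. For $n=2l-1\ge3$, consider the circle subgroup that acts on $\R^{n+1}=\C^l$ by
\begin{equation}\label{eq:circle}
 \zeta\cdot(z_1,z_2,z_3,\ldots,z_l)=(\zeta z_1,\zeta^2z_2,\zeta z_3,\ldots,\zeta z_l).
\end{equation}
Its generating vector field on $M$ has no zeros.

\begin{maintheorem}\label{thm:main}
For every odd $n\ge3$, the manifold $S^n\times S^n$ has an almost positively curved metric invariant under the circle \eqref{eq:circle} and under $\iota$.

Consequently, if $m$ is not divisible by four, then in each of the dimensions $6,10,14,\ldots$ there is a closed orientable almost positively curved manifold with fundamental group $C_m$. In dimension six one may take $L\times S^3$, for any three-dimensional lens space $L$ with $\pi_1(L)=C_m$. If $m>1$, these manifolds carry no metric of positive sectional curvature.
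\end{maintheorem}

Thus neither Berger's theorem nor any bounded-order form of Synge's theorem holds for almost positive curvature. By the four-dimensional bound quoted above, six is the least even dimension with unbounded orders.

The zero planes can be listed exactly. For two-planes $P,P'\subset\R^{n+1}$ put
\[
 T_{P,P'}=\{(x,y)\in M:x\in P,\ y\in P'\}.
\]
We call $T_P=T_{P,P}$ a \emph{common torus}, and we call $T_{P,P'}$ an \emph{orthogonal torus} if $P\perp P'$. Let $\Theta=\sum_j\lambda_j\otimes\phi_j$, where the $\lambda_j$ are constant two-forms and the $\phi_j$ are constant three-forms on $\R^{n+1}$. It determines a vector $\nu(P)\in P^\perp$ by
\begin{equation}\label{eq:nu}
 \ip{\nu(P)}{\cdot}=\sum_j\lambda_j(u,v)\,\phi_j(u,v,\cdot),
\end{equation}
where $u,v$ is any orthonormal basis of $P$.

\begin{maintheorem}\label{thm:planes}
Let $n\ge3$, and let $\Theta$ be arbitrary.
\begin{enumerate}
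\item There is a nonnegatively curved metric on $S^n\times S^n$, invariant under $\iota$ and under the stabilizer of $\Theta$ in $\mathrm O(n+1)$, whose zero planes are exactly the tangent planes of the orthogonal tori and of the common tori $T_P$ with $\nu(P)=0$. It is almost positively curved if $\nu\not\equiv0$.
\item If $n=3$, there is also a nonnegatively curved metric, invariant under the stabilizer of $\Theta$ in $\SO(4)$, whose zero planes are exactly the tangent planes of the tori $T_P$ with $\nu(P)=0$. In particular, for every lens space $L$ of odd order, $L\times S^3$ has a nonnegatively curved metric for which $\ZZ$ has Hausdorff dimension four.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:consequences}
\begin{enumerate}
\item If $\Gamma$ has odd order and is the fundamental group of a spherical space form, then $\Gamma$ and $\Gamma\times C_2$ are fundamental groups of closed orientable almost positively curved manifolds of even dimension.
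\item For odd $n\ge3$, there are almost positively curved metrics on $S^n\times S^n$ with $\sec\le1$ whose volumes and injectivity radii tend to zero.
\end{enumerate}
\end{maintheorem}

\subsection{Proof strategy and scope}
We start from the diagonal Cheeger deformation of the round product. A flat common torus passes through every point. We change the metric so that most of these tori acquire a saddle-shaped second fundamental form, which contributes positively to the Gauss equation.

Two difficulties separate this from the constructions of positive curvature. The first is symmetry. The gain on $T_P$ in~\cite{LiPetersen} is measured by the projections of fixed vectors to $P^\perp$, and the circle \eqref{eq:circle} fixes no nonzero vector. We show that every field \eqref{eq:nu} can be used instead. These fields are quadratic in $u\wedge v$, and there are circle-invariant ones. The work lies in realizing them by a tensor that is smooth where the tori cross, along $y=\pm x$.

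The second difficulty is that, by Berger's theorem, some zero planes must survive. Error terms near them cannot be absorbed by a later, strictly positive correction. We therefore arrange that the gain on $T_P$ is exactly $|\nu(P)|^2$ times a positive function, and that every error vanishes with $\nu(P)$ to the corresponding order. No regularity of the zero set of $\nu$ is then needed.

That the orthogonal tori can be made positive at second order is known~\cite{LiPetersen}; Section~\ref{sec:six} gives a short version compatible with our symmetry. We claim no record for the size of $\ZZ$, on which see also~\cite{Exceptional}. Orders divisible by four and dimensions divisible by four are not treated.

\section{Preliminaries: perturbing a family of flat tori}\label{sec:prelim}
Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\ip{R(X,Y)Z}{W}$. For one-forms we write $\eta\cdot\zeta=\eta\otimes\zeta+\zeta\otimes\eta$. Sectional curvature is regarded as a function on $\Gr_2(TM)$.

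\subsection{Curvature near the tangent planes of a surface}
Let $T$ be a surface in a Riemannian manifold, with Gauss curvature $K$, second fundamental form $\II$, and orthonormal frame $e_1,e_2$. The Gauss equation is
\begin{equation}\label{eq:Gauss}
 \sec(e_1\wedge e_2)=K+|\II_{12}|^2-\ip{\II_{11}}{\II_{22}}.
\end{equation}
A pair of normal vectors $(V,W)$ determines the \emph{tilted} plane $(e_1+V)\wedge(e_2+W)$. By the Codazzi equation, the derivative of $\sec$ in this direction is
\begin{equation}\label{eq:Codazzi}
 2\ip{\nabla_1\II_{22}-\nabla_2\II_{12}}{V}+2\ip{\nabla_2\II_{11}-\nabla_1\II_{12}}{W}.
\end{equation}
Suppose for the moment that $T$ is flat and totally geodesic, and put $R_{ij}V=R(V,e_i)e_j$. Expanding the curvature of the tilted plane and using the first Bianchi identity gives the quadratic term
\begin{equation}\label{eq:Hessian}
 H(V,W)=\ip{R_{22}V}{V}+\ip{R_{11}W}{W}+2\ip{(R_{12}-2R_{21})V}{W}.
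\end{equation}

\begin{lemma}\label{lem:differential}
At a tangent plane of any surface $T$, the full differential of $\sec$ is a linear expression in $dK$, $\II$, $\nabla\II$ and $\nabla^2\II$. Its coefficients are universal polynomials in $R$ and $\II$.
\end{lemma}
\begin{proof}
The tangent space of the Grassmann bundle is spanned by motions along $T$, tilts, and parallel displacements in normal directions $N$. The first two are covered by differentiating \eqref{eq:Gauss} and by \eqref{eq:Codazzi}. For the third, the second Bianchi identity gives
\[
 (\nabla_NR)(e_1,e_2,e_2,e_1)=(\nabla_1R)(N,e_2,e_2,e_1)+(\nabla_2R)(e_1,N,e_2,e_1).
\]
Extend $e_1,e_2,N$ along $T$ so that at the given point they are parallel for the tangent and normal connections. Each term on the right is then a tangential derivative of a Codazzi expression, plus contractions of $R$ with $\II$.
\end{proof}

\subsection{A criterion for nonnegative curvature}
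Let $(M,g)$ be closed. Suppose it contains a compact smooth family of totally geodesic flat tori whose tangent planes form a compact submanifold $\NN\subset\Gr_2(TM)$, each plane belonging to one torus. Components of different dimensions are allowed. Assume that
\begin{equation}\label{eq:nondeg}
 \sec_g\ge c\,\dist(\cdot,\NN)^2\qquad\text{for some }c>0.
\end{equation}
Consider $g_\eps=g+\eps h+\eps^2k$, where $h$ restricts to zero on the tangent planes of all the tori. For $X,Y$ tangent to a torus and $Z$ arbitrary, put
\[
 \Gamma_h(X,Y;Z)=\tfrac12\bigl(\nabla_Xh(Y,Z)+\nabla_Yh(X,Z)-\nabla_Zh(X,Y)\bigr).
\]
By the Koszul formula, the second fundamental form $\II_\eps(X,Y)$ is the $g_\eps$-normal part of the $g_\eps$-dual of $(\eps\Gamma_h+\eps^2\Gamma_k)(X,Y;\cdot)$. Its first variation $\sS$ is therefore given by $\ip{\sS(X,Y)}{Z}=\Gamma_h(X,Y;Z)$. In Euclidean coordinates on the torus, the Gauss curvature has leading term $\eps^2K_2$, where
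\begin{equation}\label{eq:K2}
 K_2=\partial_1\partial_2k_{12}-\tfrac12\partial_2^2k_{11}-\tfrac12\partial_1^2k_{22}.
\end{equation}

Write $\sec_{g_\eps}=F_0+\eps F_1+\eps^2F_2+O(\eps^3)$. By \eqref{eq:Gauss}, on $\NN$ we have
\[
 F_1=0,\qquad F_2=K_2+|\sS_{12}|^2-\ip{\sS_{11}}{\sS_{22}}.
\]
For $\sigma\in\NN$ let $H$ be half the Hessian of $F_0$ at $\sigma$; on tilts it is \eqref{eq:Hessian}. Following~\cite{BrendleHung}, define the \emph{gain}
\begin{equation}\label{eq:gain}
 \GG(h,k)(\sigma)=\min_{w\in T_\sigma\Gr_2(TM)}\bigl(F_2(\sigma)+dF_1(w)+H(w)\bigr).
\end{equation}
The expression being minimized is unchanged when a vector tangent to $\NN$ is added to $w$. We may thus minimize over any complement of $T_\sigma\NN$, where $H$ is positive definite by \eqref{eq:nondeg}. In particular $\GG$ is continuous on $\NN$. By the implicit function theorem, the minimum of $\sec_{g_\eps}$ on a small disk transverse to $\NN$ at $\sigma$ is
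\begin{equation}\label{eq:minimum}
 \eps^2\GG(h,k)(\sigma)+O(\eps^3),
\end{equation}
locally uniformly in $\sigma$~\cite[Lemma 2.1]{BrendleHung}. Lemma~\ref{lem:differential} shows that $\GG(h,0)$ on a torus depends only on $\sS$ along that torus, and that $\GG(h,k)=\GG(h,0)+K_2$.

\begin{proposition}\label{prop:criterion}
Suppose that each torus $T$ is assigned a number $\rho=\rho(T)\ge0$, bounded independently of $T$. Suppose that, with uniform constants $C,c>0$,
\begin{enumerate}
\item $\|\Gamma_h\|_{C^2(T)}+\|\Gamma_k\|_{C^2(T)}\le C\rho$, and the restriction of $k$ to the tangent bundle of $T$ has $C^3$ norm at most $C\rho^2$;
\item $\GG(h,k)\ge c\rho^2$ on the tangent planes of $T$.
\end{enumerate}
Then $g_\eps$ is nonnegatively curved for all small $\eps>0$. Its zero planes are exactly the tangent planes of the tori with $\rho=0$.
\end{proposition}
\begin{proof}
By (i) and the formula for $\II_\eps$, we have $\sS=O(\rho)$ and $\II_\eps=\eps\sS+O(\eps^2\rho)$ in $C^2(T)$. The Gauss curvature is $\eps^2K_2+O(\eps^4\rho^4)$ in $C^1(T)$, with $K_2=O(\rho^2)$. Apply \eqref{eq:Gauss} and Lemma~\ref{lem:differential} to $g_\eps$. At points of $\NN$ they give
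\[
 \sec_{g_\eps}=\eps^2F_2+O(\eps^3\rho^2),\qquad
 d\sec_{g_\eps}=\eps\,dF_1+O(\eps^2\rho),\qquad dF_1=O(\rho).
\]
In tubular coordinates $(\sigma,w)$ around $\NN$, Taylor's formula in $w$ now yields
\[
 \sec_{g_\eps}(\sigma,w)=\eps^2F_2+\eps\,dF_1(w)+H(w)+O\bigl((\eps+|w|)(\eps^2\rho^2+|w|^2)\bigr).
\]
The first three terms equal $\eps^2\GG+H(w-\eps w_0)$, where $w_0=O(\rho)$ is the normal minimizer in \eqref{eq:gain}. By (ii), their sum is at least $c'(\eps^2\rho^2+|w|^2)$ for a uniform $c'>0$. Hence
\[
 \sec_{g_\eps}\ge\tfrac12c'(\eps^2\rho^2+|w|^2)
\]
in a fixed small tube, for small $\eps$. Outside the tube, positivity persists by compactness. A torus with $\rho=0$ remains flat and totally geodesic by (i).
\end{proof}

\section{Symmetry and topology of the quotients}\label{sec:topology}
\subsection{An invariant tensor}
On $\C^2$ let $\omega_2$ be the real area form of the $z_2$-plane, and put
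\begin{equation}\label{eq:Theta}
 \Theta_0=\Real\bigl[(d\bar z_1\wedge dz_2)\otimes(d\bar z_1\wedge\omega_2)\bigr].
\end{equation}

\begin{lemma}\label{lem:Theta}
The tensor $\Theta_0$ is invariant under $(z_1,z_2)\mapsto(\zeta z_1,\zeta^2z_2)$ for $|\zeta|=1$. Its field $\nu$ vanishes exactly on the following planes:
\begin{enumerate}
\item the complex lines of the complex structure $(z_1,z_2)\mapsto(-iz_1,iz_2)$;
\item the planes spanned by $(e^{i\theta},0)$ and $(ie^{i\theta}\cos s,\,ie^{2i\theta}\sin s)$, for $\theta,s\in\R$.
\end{enumerate}
In particular $\nu\not\equiv0$.
\end{lemma}
\begin{proof}
The two factors in \eqref{eq:Theta} have weights $1$ and $-1$. For an orthonormal basis $u,v$ of $P$, put $\ell=\bar u_1v_2-\bar v_1u_2$. Then
\[
 \ip{\nu(P)}{\cdot}=\bigl(\Real(\ell\,d\bar z_1)\wedge\omega_2\bigr)(u,v,\cdot).
\]
The equation $\ell=0$ describes the planes in (i). If $\ell\ne0$, the displayed three-form has kernel $\R(i\ell,0)$, so $\nu(P)=0$ exactly when $(i\ell,0)\in P$. Such a plane has an orthonormal basis $u=(e^{i\theta},0)$, $v=(ie^{i\theta}\cos s,v_2)$. For this basis $\ell=e^{-i\theta}v_2$, and the condition becomes $v_2\in ie^{2i\theta}\R$. This is (ii). Two-parameter families cannot fill the four-dimensional Grassmannian.
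\end{proof}

\subsection{Free actions and lens spaces}
\begin{proposition}\label{prop:quotients}
Let $n\ge3$ and $m$ be odd, and let $C_m$ be the subgroup of the circle \eqref{eq:circle}. Then
\[
 X_m=M/C_m,\qquad Y_m=M/(C_m\times\langle\iota\rangle)
\]
are closed orientable manifolds with fundamental groups $C_m$ and $C_{2m}$. If $n=3$, then $X_m$ is diffeomorphic to $L\times S^3$ for every lens space $L$ of order $m$, and $Y_m$ is diffeomorphic to $L\times S^3$ for every lens space $L$ of order $2m$.
\end{proposition}
\begin{proof}
Since $m$ is odd, $C_m$ acts freely on the first sphere. The involution $\iota$ is the identity on that sphere and acts freely on the second. Thus the product group acts freely. It preserves orientation because $n$ is odd.

Let $n=3$. A vector bundle associated with a $C_m$-covering has $w_1=w_2=0$, because $BC_m$ has the mod $2$ cohomology of a point. A rank-four bundle with this property over a three-manifold is trivial. Write $S^3_0$ for the sphere with the action \eqref{eq:circle}, and put $L_0=S^3_0/C_m$. Let $S^3_1$ be a sphere with any free linear $C_m$-action, and put $L_1=S^3_1/C_m$. Projecting to either factor gives
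\begin{align*}
 L_0\times S^3&\cong(S^3_0\times S^3_1)/C_m\cong S^3\times L_1,\\
 L_0\times\RP^3&\cong(S^3_0\times S^3_1)/(C_m\times\langle\iota\rangle)\cong S^3\times(L_1/\{\pm1\}).
\end{align*}
The choice $S^3_1=S^3_0$ identifies the left sides with $X_m$ and $Y_m$. As $S^3_1$ varies, $L_1$ and $L_1/\{\pm1\}$ run through all lens spaces of orders $m$ and $2m$.
\end{proof}
Diffeomorphisms of this kind between products with lens spaces go back to Metzler~\cite{Metzler}.

\section{Flat tori of the Cheeger metric}\label{sec:background}
From now on $n\ge3$. Let $g_0=\frac12(|dx|^2+|dy|^2)$, and let $Q(A,B)=-\frac12\tr(AB)$ on $\mathfrak{so}(n+1)$. Define $g$ by requiring the action map
\[
 \bigl(M\times\SO(n+1),\,g_0+\tfrac13Q\bigr)\longrightarrow(M,g)
\]
to be a Riemannian submersion. It is invariant under $\mathrm O(n+1)$ and $\iota$.

\subsection{The zero planes}
For a tangent vector $Z$ at $(x,y)$, define $\widehat Z=(X,Y)$ by $g(Z,\cdot)=g_0(\widehat Z,\cdot)$. Put
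\[
 \mu=\tfrac12(x\wedge X+y\wedge Y),\qquad\text{where }(x\wedge X)z=\ip xzX-\ip Xzx.
\]
The horizontal lift of $Z$ is $(\widehat Z,3\mu)$, and $Z=\widehat Z+3(\mu x,\mu y)$. O'Neill's formula~\cite{ONeill} gives
\begin{equation}\label{eq:lower}
 R(Z,Z',Z',Z)\ge\tfrac12|X\wedge X'|^2+\tfrac12|Y\wedge Y'|^2+\tfrac{27}4|[\mu,\mu']|^2.
\end{equation}
The next lemma is known; see~\cite{Circle} and compare~\cite{LiPetersen}. We include its proof.

\begin{lemma}\label{lem:background}
The common and orthogonal tori are flat and totally geodesic for $g$. Their tangent planes form two disjoint compact submanifolds of $\Gr_2(TM)$, whose union $\NN$ satisfies \eqref{eq:nondeg}.
\end{lemma}
\begin{proof}
Let $s_P$ be $+1$ on $P$ and $-1$ on $P^\perp$. The torus $T_P$ is the fixed set of the isometry $(s_P,s_P)$. An orthogonal torus is the common fixed set of $(s_P,-s_P)$ and $(-s_{P'},s_{P'})$. On either kind of torus, the map $\widehat Z\mapsto Z$ preserves the tangent planes and has constant coefficients in angular coordinates. Hence the induced metric is flat.

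The map $Z\mapsto\widehat Z$ induces a diffeomorphism of $\Gr_2(TM)$ that fixes $\NN$. It therefore suffices to estimate the right side of \eqref{eq:lower} in terms of the plane $\widehat Z\wedge\widehat Z'$. The first two terms are comparable to the squared distance from the submanifold of split planes $(X,0)\wedge(0,Y)$. That submanifold is a fiber bundle over the space of pairs $P=\Span(x,X)$, $P'=\Span(y,Y)$. On it the third term is a positive multiple of
\[
 \cos^2\theta_1\sin^2\theta_2+\sin^2\theta_1\cos^2\theta_2,
\]
where $\theta_1,\theta_2$ are the principal angles of $P$ and $P'$. This function is comparable to the squared distance from the disjoint submanifolds $\{P=P'\}$ and $\{P\perp P'\}$, whose preimages form $\NN$. Since the norm of the bracket is Lipschitz, the two estimates combine to give \eqref{eq:nondeg}.
\end{proof}

\subsection{Connection and curvature along a common torus}
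On $M^\circ=\{y\ne\pm x\}$ write uniquely
\[
 x=\cos r\,u+\sin r\,v,\qquad y=\cos r\,u-\sin r\,v,\qquad 0<r<\tfrac\pi2,
\]
with $u,v$ orthonormal. Thus $\ip xy=\cos2r$. Put $P=\Span(u,v)$, and define a real one-form $\tau$ and $P^\perp$-valued one-forms $\alpha,\beta$ by
\[
 du=\tau v+\alpha,\qquad dv=-\tau u+\beta.
\]
Then $g_0=dr^2+\tau^2+\cos^2r\,|\alpha|^2+\sin^2r\,|\beta|^2$. The deformation replaces each orbit coefficient $p$ by $p/(1+3p)$, so
\begin{equation}\label{eq:g}
 g=dr^2+\tfrac14\tau^2+a^2|\alpha|^2+b^2|\beta|^2,\qquad
 a=\frac{\cos r}{\sqrt{1+3\cos^2r}},\quad b=\frac{\sin r}{\sqrt{1+3\sin^2r}}.
\end{equation}
Let $\partial_t$ be the vector field $\dot u=2v$, $\dot v=-2u$. The fields $\partial_r,\partial_t$ form a parallel orthonormal frame on each common torus, and they commute with the action of $\mathrm O(n+1)$. For $e\in P^\perp$, let $E_1e$ be the normal vector with $(\alpha,\beta)=(e/a,0)$, and let $E_2e$ be the one with $(\alpha,\beta)=(0,e/b)$. Primes denote derivatives in $r$. Put
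\begin{equation}\label{eq:functions}
\begin{gathered}
 \kappa=\tfrac{15}4ab,\qquad \Lambda=4-15a^2=\frac{1+3\sin^2r}{1+3\cos^2r},\qquad \Omega=\kappa^2+\Lambda,\\
 \psi=\frac{2b'-\kappa a'}a-2\,\frac{\kappa b'-2a'}b.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:curvature}
For a fixed $e\in P^\perp$, along $T_P\cap M^\circ$ one has
\begin{equation}\label{eq:connection}
 \nabla_rE_ie=0,\qquad\nabla_tE_1e=\kappa E_2e,\qquad\nabla_tE_2e=-\kappa E_1e.
\end{equation}
The operators $R_{rr}$ and $R_{tt}$ are scalar on each $E_iP^\perp$, and $R_{tt}=\Omega$ on $E_2P^\perp$. In the frame $(e_1,e_2)=(\partial_r,\partial_t)$, the tilts $(E_2V,E_1W)$ are $H$-orthogonal to the tilts $(E_1V,E_2W)$, and
\begin{equation}\label{eq:block}
 H(E_2V,E_1W)=\Omega|V|^2+2\psi\ip VW-\frac{a''}a|W|^2\qquad(V,W\in P^\perp).
\end{equation}
\end{lemma}
\begin{proof}
The first identity in \eqref{eq:connection} follows from the diagonal form of \eqref{eq:g}. For the others, take $|e|=1$ and work in the totally geodesic $S^2\times S^2$ determined by $P\oplus\R e$. There $\alpha,\beta$ are scalar forms satisfying
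\[
 d\tau=-\alpha\wedge\beta,\qquad d\alpha=\tau\wedge\beta,\qquad d\beta=-\tau\wedge\alpha.
\]
Hence $[\partial_t,E_1]=\frac{2b}aE_2$, $[E_2,\partial_t]=\frac{2a}bE_1$ and $[E_1,E_2]=\frac1{2ab}\partial_t$. The Koszul formula gives
\[
 \ip{\nabla_tE_1}{E_2}=\frac ba+\frac ab-\frac1{4ab}=\kappa,
\]
where we used $a^{-2}=4+\tan^2r$ and $b^{-2}=4+\cot^2r$.

A skew map that exchanges $P$ and $P^\perp$ induces a Killing field $J$. Along $T_P$ it equals $aE_1\alpha+bE_2\beta$, where $\alpha=\alpha(J)$ and $\beta=\beta(J)$ are independent of $r$ and satisfy
\begin{equation}\label{eq:rotation}
 \partial_t\alpha=2\beta,\qquad\partial_t\beta=-2\alpha.
\end{equation}
These fields span every normal space. By \eqref{eq:connection},
\begin{equation}\label{eq:dJ}
 \nabla_rJ=a'E_1\alpha+b'E_2\beta,\qquad
 \nabla_tJ=(2a-\kappa b)E_1\beta+(\kappa a-2b)E_2\alpha.
\end{equation}
Differentiate again and use the Killing identity $R_{ij}J=-\nabla_i\nabla_jJ$. This shows that $R_{rr}$ and $R_{tt}$ are diagonal, that $R_{rr}=-a''/a$ on $E_1P^\perp$, and that $R_{tt}=\kappa^2+4-4\kappa a/b=\Omega$ on $E_2P^\perp$. It also gives
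\[
 R_{tr}E_1e=\frac{2b'-\kappa a'}aE_2e,\qquad R_{tr}E_2e=\frac{\kappa b'-2a'}bE_1e.
\]
Since $R_{rt}$ is the transpose of $R_{tr}$, the remaining claims follow from \eqref{eq:Hessian}.
\end{proof}
The strict inequality $\Omega>\kappa^2$ is the source of the positive gain below.

\section{Almost positivity on the product and its quotients}\label{sec:construction}
Fix $\Theta$, and regard $\nu=\nu(P)$ as a smooth function on $M^\circ$. Let $\EE$ be the ring of functions of $r$ of the form $f(\cos2r)$, with $f$ smooth on $[-1,1]$. Its elements are smooth functions on all of $M$. By \eqref{eq:g} and \eqref{eq:functions},
\begin{equation}\label{eq:parity}
 a,b'\in\cos r\,\EE,\qquad b,a'\in\sin r\,\EE,\qquad\kappa\in\sin2r\,\EE,\qquad\Lambda,\Omega,\psi\in\EE,
\end{equation}
and $\Lambda,\Omega$ are positive on $[0,\pi/2]$.

We say that a symmetric tensor $h$ on $M^\circ$ has \emph{type} $(A,B)$ if
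\[
 h(\partial_t,\cdot)=A(r)\ip\nu\alpha,\qquad h(\partial_r,\cdot)=B(r)\ip\nu\beta.
\]
Such a tensor restricts to zero on all common tori. Since the Killing fields $J$ commute with $\partial_r$ and $\partial_t$,
\begin{equation}\label{eq:Koszul}
 2\Gamma_h(\partial_i,\partial_j;J)=\partial_i\bigl(h(\partial_j,J)\bigr)+\partial_j\bigl(h(\partial_i,J)\bigr).
\end{equation}
Together with \eqref{eq:rotation}, this gives
\begin{equation}\label{eq:S}
 \sS_{rr}=\frac{B'}bE_2\nu,\qquad\sS_{rt}=\frac{A'-2B}{2a}E_1\nu,\qquad\sS_{tt}=\frac{2A}bE_2\nu.
\end{equation}
The gain on the common tori therefore depends only on the type. Over $M^\circ$ their tangent planes form a section of $\Gr_2(TM)$, so the minimum in \eqref{eq:gain} may be taken over tilts.

\subsection{A singular perturbation with positive gain}
Define
\[
 q(r)=\Lambda(r)^{-1/2}\exp\int_0^r\frac{4\psi\kappa}{\Lambda\Omega},\qquad\gamma=\frac{\Lambda q^2}{\Omega}.
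\]
The integrand lies in $\sin2r\,\EE$. Hence $q$ and $\gamma$ are positive elements of $\EE$. Moreover $q(0)=2$ and
\begin{equation}\label{eq:ODE}
 \Lambda q'+\tfrac12\Lambda'q=\frac{4\psi\kappa}\Omega\,q.
\end{equation}

\begin{lemma}\label{lem:model}
A tensor $\bar h$ of type $(0,-aq)$ satisfies $\GG(\bar h,0)=\gamma|\nu|^2$ on the common tori in $M^\circ$.
\end{lemma}
\begin{proof}
Here $\sS_{rr}=-\frac{(aq)'}bE_2\nu$, $\sS_{rt}=qE_1\nu$ and $\sS_{tt}=0$. By \eqref{eq:connection} and \eqref{eq:ODE},
\begin{align*}
 \nabla_r\sS_{tt}-\nabla_t\sS_{rt}&=-\kappa q\,E_2\nu,\\
 \nabla_t\sS_{rr}-\nabla_r\sS_{rt}&=\bigl(\tfrac{15}4a(aq)'-q'\bigr)E_1\nu
 =-\tfrac14\bigl(\Lambda q'+\tfrac12\Lambda'q\bigr)E_1\nu=-\frac{\psi\kappa q}\Omega E_1\nu.
\end{align*}
By \eqref{eq:Codazzi} and Lemma~\ref{lem:curvature}, the gain is the minimum of
\[
 q^2|\nu|^2-2\kappa q\ip\nu V-\frac{2\psi\kappa q}\Omega\ip\nu W+H(E_2V,E_1W).
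\]
This function is convex by Lemma~\ref{lem:background}. By \eqref{eq:block} it has the critical point $V=\kappa q\nu/\Omega$, $W=0$. Its value there is $q^2(1-\kappa^2/\Omega)|\nu|^2=\gamma|\nu|^2$.
\end{proof}

\subsection{Moving the tori}
Where $\nu\ne0$, the tensor $\bar h$ is unbounded as $r\to0$. We remove the singularity by a change of coordinates on $M^\circ$. For a function $\xi(r)$, put
\begin{equation}\label{eq:AB}
 A=\tfrac12b\Lambda\xi,\qquad B=-aq+b\xi'-b'\xi.
\end{equation}

\begin{lemma}\label{lem:gauge}
A tensor $h$ of type \eqref{eq:AB} satisfies
\[
 \GG(h,0)=\bigl(\gamma-\tfrac12(\Lambda\xi^2)''\bigr)|\nu|^2
\]
on the common tori in $M^\circ$.
\end{lemma}
\begin{proof}
Let $\bar h=-aq\,dr\cdot\ip\nu\beta$, and let $\varphi_\eps$ be the local flow of $Z=\xi E_2\nu$. Then
\[
 \varphi_\eps^*(g+\eps\bar h)=g+\eps\tilde h+\eps^2\tilde k+O(\eps^3),\qquad
 \tilde h=\bar h+\mathcal L_Zg,\quad\tilde k=\mathcal L_Z\bar h+\tfrac12\mathcal L_Z^2g.
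\]
The field $Z$ is normal to every common torus. Hence $\mathcal L_Zg$ restricts to zero on these tori, and
\[
 \mathcal L_Zg(\partial_i,J)=\ip{\nabla_iZ}J-\ip Z{\nabla_iJ}.
\]
By \eqref{eq:dJ}, this equals $(b\xi'-b'\xi)\ip\nu\beta$ for $i=r$. For $i=t$ it equals $(2b-2\kappa a)\xi\ip\nu\alpha=\frac12b\Lambda\xi\ip\nu\alpha$. Thus $\tilde h$ has type \eqref{eq:AB}.

The local minimum of the curvature of the pulled-back metric at $p$ is that of $g+\eps\bar h$ at $\varphi_\eps(p)$. By \eqref{eq:minimum}, moving the point by $O(\eps)$ changes this minimum by $O(\eps^3)$. Therefore
\[
 \GG(\tilde h,\tilde k)=\GG(\bar h,0)=\gamma|\nu|^2.
\]

It remains to subtract the term $K_2$ belonging to $\tilde k$. With $\zeta=\bar h(Z,\cdot)$, we have
\begin{align*}
 \mathcal L_Z\bar h(\partial_i,\partial_j)&=-2\Gamma_{\bar h}(\partial_i,\partial_j;Z)+\nabla_i\zeta_j+\nabla_j\zeta_i,\\
 \tfrac12\mathcal L_Z^2g(\partial_i,\partial_j)&=\ip{\nabla_iZ}{\nabla_jZ}-\ip{R_{ij}Z}Z+\tfrac12\mathcal L_{\nabla_ZZ}\,g(\partial_i,\partial_j).
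\end{align*}
On a totally geodesic torus, the terms containing $\zeta$ and $\nabla_ZZ$ are Lie derivatives of the flat metric, so they do not contribute to \eqref{eq:K2}. The other terms depend only on $r$, and their $tt$-component is $(\kappa^2-\Omega)\xi^2|\nu|^2=-\Lambda\xi^2|\nu|^2$. Hence $K_2=\frac12(\Lambda\xi^2)''|\nu|^2$, which proves the formula.
\end{proof}

\subsection{A smooth perturbation on the whole product}
Choose $\xi\in\EE$ such that
\begin{equation}\label{eq:xi}
 \xi=-\tfrac12\Lambda^{-1/2}\ \text{near }0,\qquad\xi=0\ \text{near }\tfrac\pi2,\qquad\xi(\tfrac\pi4)=0,\qquad\xi'(\tfrac\pi4)=q(\tfrac\pi4).
\end{equation}
Since $a=b$ at $\pi/4$, both $A$ and $B$ vanish there. By \eqref{eq:parity}, $A\in\sin r\,\EE$ and $B\in\cos r\,\EE$. Furthermore $A$ vanishes near $\pi/2$. Also $B(0)=0$, because $a(0)q(0)=1$, $b'(0)=1$ and $\xi(0)=-1$. It follows that
\[
 f_+=\frac A{2\sin r\cos^2r}\in\EE,\qquad f_-=\frac B{\sin^2r\cos r}\in\EE.
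\]

Put $x_\pm=\frac12(x\pm y)$, so that $x_+=\cos r\,u$ and $x_-=\sin r\,v$. The one-forms
\[
 \theta_j^\pm=\phi_j(x_+,x_-,dx_\pm)
\]
are smooth on $M$. On $M^\circ$ they are
\[
 \theta_j^+=\sin r\cos^2r\,\phi_j(u,v,\alpha),\qquad\theta_j^-=\sin^2r\cos r\,\phi_j(u,v,\beta).
\]
Let $\chi\in\EE$ equal $1$ near $0$ and $\pi/2$ and equal $0$ near $\pi/4$. Define further smooth one-forms on $M$ by
\begin{align*}
 \eta_j^+&=\tfrac12\chi\bigl(\lambda_j(x,dx)+\lambda_j(y,dy)\bigr)+(1-\chi)\lambda_j(u,v)\,\tau,\\
 \eta_j^-&=\tfrac12\chi\bigl(\lambda_j(x,dx)-\lambda_j(y,dy)\bigr)+(1-\chi)\lambda_j(u,v)\,dr.
\end{align*}
On a common torus, $\lambda_j(x,dx)=\lambda_j(u,v)(\tau+dr)$ and $\lambda_j(y,dy)=\lambda_j(u,v)(\tau-dr)$. Hence $\eta_j^+$ and $\eta_j^-$ restrict there to $\lambda_j(u,v)\tau$ and $\lambda_j(u,v)dr$. By \eqref{eq:nu} and $\tau(\partial_t)=2$, the smooth tensor
\[
 h_1=\sum_j\bigl(f_+\,\eta_j^+\cdot\theta_j^++f_-\,\eta_j^-\cdot\theta_j^-\bigr)
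\]
has type $(A,B)$. This is the step that uses the algebraic form of $\nu$.

Finally, let $w=\Lambda\xi^2$ and set
\begin{equation}\label{eq:hk}
 h=h_1+\iota^*h_1,\qquad k=\tfrac14\Bigl(\tfrac14-w(r)-w(\tfrac\pi2-r)\Bigr)|\nu|^2\,\tau\otimes\tau.
\end{equation}
By \eqref{eq:xi}, $k$ vanishes near $r=0$ and $r=\pi/2$, so it is smooth on $M$. Both tensors are invariant under $\iota$ and under the stabilizer of $\Theta$.

\begin{proposition}\label{prop:common}
On the common tori,
\[
 \GG(h,k)=\bigl(\gamma(r)+\gamma(\tfrac\pi2-r)\bigr)|\nu|^2.
\]
The hypotheses of Proposition~\ref{prop:criterion} hold on these tori with $\rho(T_P)=|\nu(P)|$.
\end{proposition}
\begin{proof}
The isometry $\iota$ preserves $P$, exchanges $u$ and $v$, and sends $r$ to $\pi/2-r$. It therefore exchanges $E_1\nu$ and $E_2\nu$. By \eqref{eq:S}, the first variations of $\II$ belonging to $h_1$ and $\iota^*h_1$ produce no cross term in $|\sS_{rt}|^2-\ip{\sS_{rr}}{\sS_{tt}}$. Their Codazzi terms pair with the two different, $H$-orthogonal spaces of tilts in Lemma~\ref{lem:curvature}. Their gains consequently add, and Lemma~\ref{lem:gauge} gives
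\[
 \GG(h,0)=\Bigl(\gamma(r)+\gamma(\tfrac\pi2-r)-\tfrac12\frac{d^2}{dr^2}\bigl(w(r)+w(\tfrac\pi2-r)\bigr)\Bigr)|\nu|^2.
\]
By \eqref{eq:K2}, the contribution of $k$ cancels the second derivative. This proves the formula on $M^\circ$. Continuity of $\GG$ extends it to the whole tori, and hypothesis (ii) follows.

For hypothesis (i), note that $\Gamma_h$ is smooth along $T_P$. On a dense subset it is given by \eqref{eq:S} and its image under $\iota$, so it depends linearly on $\nu(P)$ alone. The group $\mathrm O(n+1)$ is transitive on pairs consisting of a plane $P$ and a unit vector in $P^\perp$. Hence $\|\Gamma_h\|_{C^2(T_P)}$ is a fixed finite multiple of $|\nu(P)|$.

Next, $k=|\nu|^2k_0$, where $k_0$ is smooth with compact support in $M^\circ$. Since $\nu$ is constant on $T_P$,
\[
 \Gamma_k(X,Y;Z)=|\nu|^2\Gamma_{k_0}(X,Y;Z)-\ip\nu{d\nu(Z)}\,k_0(X,Y).
\]
This and its derivatives along $T_P$ are $O(|\nu(P)|)$. The restriction of $k$ to $T_P$ is $O(|\nu(P)|^2)$ with all derivatives.
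\end{proof}

\subsection{The orthogonal tori are unchanged}
\begin{lemma}\label{lem:orthogonal}
On an orthogonal torus, $h$ and $k$ restrict to zero and $\Gamma_h=\Gamma_k=0$.
\end{lemma}
\begin{proof}
Such a torus lies in the hypersurface $\Sigma=\{r=\pi/4\}$. Both $dr$ and $\tau$ vanish on its tangent vectors, since $\tau=\frac12\ip{dx+dy}{x-y}$ along $\Sigma$. Near $\Sigma$ we have $h=\tau\cdot\zeta_1+dr\cdot\zeta_2$. The one-forms $\zeta_i$ are zero at every point of $\Sigma$, because $A$ and $B$ vanish at $\pi/4$. Thus at points of $\Sigma$,
\[
 \nabla_Zh=\tau\cdot\nabla_Z\zeta_1+dr\cdot\nabla_Z\zeta_2.
\]
This tensor is zero if $Z$ is tangent to $\Sigma$. For arbitrary $Z$ it vanishes on pairs of vectors tangent to the torus. Hence $\Gamma_h=0$.

The tensor $k$ is a multiple of $\tau\otimes\tau$. Every term of $\Gamma_k(X,Y;Z)$ therefore contains one of the factors $\tau(X)$, $\tau(Y)$, $(\nabla_X\tau)(Y)$, $(\nabla_Y\tau)(X)$. All four vanish, because $\tau$ restricts to zero on a totally geodesic submanifold.
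\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}\textup{(i)}]
Apply Proposition~\ref{prop:criterion} to $g+\eps h+\eps^2k$, with $\rho=|\nu|$ on the common tori and $\rho=0$ on the orthogonal tori. Its hypotheses are supplied by Lemma~\ref{lem:background}, Proposition~\ref{prop:common} and Lemma~\ref{lem:orthogonal}. This gives nonnegative curvature and the stated zero planes.

The set $\ZZ$ is contained in the zero set of the polynomial map
\[
 (x,y)\longmapsto\ip xy\sum_j\lambda_j(x,y)\,\phi_j(x,y,\cdot)=\cos2r\,\sin^22r\,\ip\nu\cdot.
\]
If $\nu\not\equiv0$, this is a proper real-analytic subset of the connected manifold $M$. It is closed and has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta$ be the pullback of $\Theta_0$ under the projection $\C^l\to\C^2$. By Lemma~\ref{lem:Theta}, it is invariant under \eqref{eq:circle} and has $\nu\not\equiv0$. Theorem~\ref{thm:planes}(i) gives the required metric. It descends to the manifolds of Proposition~\ref{prop:quotients}, and finite Riemannian coverings preserve almost positivity. These manifolds are orientable and even-dimensional, so Synge's theorem excludes positive curvature whenever their fundamental group is nontrivial.
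\end{proof}

\section{The zero locus in dimension six}\label{sec:six}
Let $n=3$. Define an $\SO(4)$-invariant tensor by
\[
 h_2=\ip xy\,\Delta,\qquad\Delta\bigl((X,Y),(X',Y')\bigr)=\det(x,y,X,Y')+\det(x,y,X',Y).
\]
Vectors tangent to a common torus lie in the kernel of $\Delta$. By \eqref{eq:Koszul} and continuity, $\Gamma_{h_2}=0$ on the common tori. On the orthogonal tori $h_2$ itself vanishes.

\begin{lemma}\label{lem:six}
On the orthogonal tori, $\GG(h_2,0)>0$.
\end{lemma}
\begin{proof}
At a point $(x,y)$ of an orthogonal torus, let $X,Y$ be Euclidean unit tangents of its two circles. Then $x,X,y,Y$ is an orthonormal basis of $\R^4$. In the notation of Section~\ref{sec:background}, applied to the plane $\Span(x,y)$, put
\[
 e_1=\frac{E_1X+E_2X}{\sqrt2},\quad e_2=\frac{E_1Y-E_2Y}{\sqrt2},\quad
 n_1=\frac{E_1X-E_2X}{\sqrt2},\quad n_2=\frac{E_1Y+E_2Y}{\sqrt2}.
\]
These unit vectors are positive multiples of $(X,0)$, $(0,Y)$, $(0,X)$ and $(Y,0)$. The first two form a parallel frame of the torus. Since $\ip xy=\cos2r$,
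\[
 \sS_{11}=\sS_{22}=0,\qquad\sS_{12}=\delta\,\partial_r,
\]
where $\delta=\Delta(e_1,e_2)$ is a nonzero constant. At $r=\pi/4$ we have $b'/b=-a'/a=2/5$, so $\nabla_{e_i}\partial_r=-\frac25n_i$. By \eqref{eq:Codazzi}, the value of $dF_1$ on the tilt $(Vn_2,Wn_1)$, with $V,W\in\R$, is $\frac45\delta(V+W)$.

We claim that these tilts suffice in \eqref{eq:gain}. In the basis $x,X,y,Y$, put $D=\diag(1,-1,1,-1)$ and $D'=\diag(1,1,-1,1)$. The isometries $(D,D)$ and $(D',-D')$ preserve $h_2$, the point, and the plane. They act with signs $(-,+)$ on $e_1,n_2$, with signs $(-,-)$ on $e_2,n_1$, and with signs $(+,-)$ on $(y,0),(0,x)$. The tangent vectors of the Grassmann bundle fixed by both are therefore exactly the tilts above. An invariant convex function that attains its minimum does so at a fixed vector, which proves the claim.

The tilt $V=-W$ is tangent to $\NN$, since it rotates $X$ and $Y$ in their common plane. We may thus take $V=0$. By \eqref{eq:lower},
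\[
 H(0,n_1)=\sec(e_1\wedge n_1)=\sec(E_1X\wedge E_2X)\ge\tfrac{27}4\bigl|[a\,u\wedge X,\ b\,v\wedge X]\bigr|^2=\tfrac{27}{100},
\]
because $a^2=b^2=1/5$. Hence
\[
 \GG(h_2,0)\ge\min_W\bigl(\delta^2+\tfrac45\delta W+\tfrac{27}{100}W^2\bigr)=\tfrac{11}{27}\delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}\textup{(ii)}]
Use the metric $g+\eps(h+h_2)+\eps^2k$. On the common tori $\Gamma_{h_2}=0$, so Proposition~\ref{prop:common} still applies. On the orthogonal tori, Lemma~\ref{lem:orthogonal} shows that the gain is $\GG(h_2,0)$, which has a positive lower bound by Lemma~\ref{lem:six}. Apply Proposition~\ref{prop:criterion}, now with $\rho=1$ on the orthogonal tori. This proves the first assertion.

For $\Theta=\Theta_0$, the set $\ZZ$ is the union of the tori $T_P$ over the two-parameter families of Lemma~\ref{lem:Theta}. Its Hausdorff dimension is therefore at most four. The first family sweeps out an embedded $S^3\times S^1$, so the dimension is exactly four. For odd $m$ the metric descends to $X_m\cong L\times S^3$.
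\end{proof}

\section{Noncyclic groups and collapse}
\subsection{Space form groups of odd order}
\begin{proof}[Proof of Theorem~\ref{thm:consequences}\textup{(i)}]
Call a representation \emph{free} if no nontrivial element has eigenvalue $1$. By hypothesis, $\Gamma$ has a free irreducible unitary representation $\C^d$. An odd-order group with a free representation has cyclic Sylow subgroups and is metacyclic~\cite[Sections 5.3--5.4]{Wolf}. Every irreducible representation of a supersolvable group is monomial~\cite[Section 8.5]{Serre}. We may therefore assume that $\Gamma$ acts on $\C^d$ by unitary monomial matrices.

Squaring all matrix entries defines a second representation, and we check that it is free. A monomial matrix has eigenvalue $1$ exactly when the product of its nonzero entries along some cycle of its permutation equals $1$. For elements of $\Gamma$ these products are roots of unity of odd order. Such a root has square $1$ only if it equals $1$.

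The sum of the two representations is a free representation on $(\C^2)^d$. Each element permutes the $d$ summands and acts on them by maps $(z_1,z_2)\mapsto(\zeta z_1,\zeta^2z_2)$. It therefore preserves the sum $\Theta$ of the $d$ copies of $\Theta_0$. Evaluation on planes in one summand shows that $\nu\not\equiv0$. Theorem~\ref{thm:planes}(i) gives an almost positively curved metric on $S^{4d-1}\times S^{4d-1}$ invariant under $\Gamma\times\langle\iota\rangle$. As in Proposition~\ref{prop:quotients}, this group acts freely and preserves orientation.
\end{proof}

\subsection{Failure of the injectivity radius estimate}
\begin{proof}[Proof of Theorem~\ref{thm:consequences}\textup{(ii)}]
Let $g_*$ be the metric of Theorem~\ref{thm:main}, and let $U$ be the Killing field of the circle action. Write $g_*=g^\perp+|U|^2\vartheta^2$, where $\vartheta=g_*(U,\cdot)/|U|^2$. The Cheeger deformations along the circle are
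\[
 g_s=g^\perp+\frac{|U|^2}{1+s|U|^2}\,\vartheta^2,\qquad s>0.
\]
By O'Neill's formula they are nonnegatively curved, and positively curved at every point outside $\ZZ(g_*)$.

Because $U$ has no zeros, $M$ is covered by finitely many charts in which $U=\partial_z$ and $\vartheta=dz+\vartheta_0$, with all coefficients independent of $z$. After the substitution $z=\sqrt s\,z'$, the metrics $g_s$ converge smoothly to $g^\perp+dz'^2$ as $s\to\infty$. Their curvatures are thus uniformly bounded, while their volumes tend to zero. One fixed rescaling gives $\sec\le1$. Volume comparison then forces the injectivity radii to tend to zero.
\end{proof}

\section{Further questions}
The tensor $h$ changes sign under $(x,y)\mapsto(-x,-y)$. For this reason the construction gives neither a free circle action nor a cyclic group of order divisible by four. It does not decide whether $\RP^2\times\RP^2$ or $\RP^3\times\RP^3$ admits quasipositive curvature. It also leaves open the question of unbounded order in the dimensions $8,12,16,\ldots$.

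Every abelian subgroup of the fundamental groups obtained here is cyclic. A natural next question is whether, in one fixed dimension, quasipositive curvature allows $C_p\times C_p$ for arbitrarily large primes $p$. Products of two three-dimensional lens spaces are the first test case.

\end{document}
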